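\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NR}{$\mathcal{NR}$}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nielsen zeta functions on solvmanifolds]{A short proof that Nielsen zeta functions on solvmanifolds are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dekimpe and Van den Bussche \cite{dv22} proved that self-maps of compact solvmanifolds of dimension at most $5$ have a rational Nielsen zeta function, and Tertooy \cite{ter26} has recently removed the restriction on the dimension. We give a short proof, valid in every dimension, from the Mostow fibration, the basic properties of the fixed point index and linear algebra. It expresses the Nielsen zeta function as a quotient of two Lefschetz zeta functions, and it extends with little change to infra-solvmanifolds.
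\end{abstract}

\maketitle

\section{Introduction}

The fixed points of a continuous self-map $f$ of a closed manifold $X$ fall into finitely many fixed point classes, and each class carries an integer, its index. The sum of the indices is the Lefschetz number $L(f)=\sum_i(-1)^i\Tr(f_{*,i})$, where $f_{*,i}$ is the induced map on $H_i(X,\Q)$. The number of essential classes, those of nonzero index, is the Nielsen number $N(f)$. Both are homotopy invariants. The first is easier to compute, while the second bounds the number of fixed points from below.

The values of these invariants on the iterates of $f$ are recorded by the Lefschetz zeta function of Smale \cite{sma67} and the Nielsen zeta function of Fel'shtyn \cite{pf85},
$$L_f(z)=\exp\left(\sum_{k=1}^\infty\frac{L(f^k)}{k}z^k\right)\quad\text{and}\quad N_f(z)=\exp\left(\sum_{k=1}^\infty\frac{N(f^k)}{k}z^k\right).$$
The former equals $\prod_i\det(I-zf_{*,i})^{(-1)^{i+1}}$, so it is always rational. The latter can fail to be rational. Its rationality was established for infra-nilmanifolds and infra-solvmanifolds of type (R) by Dekimpe and Dugardein \cite{dd15} and by Fel'shtyn and Lee \cite{fl15}. Dekimpe and Van den Bussche \cite[Theorem~1.1]{dv22} deduced rationality for all solvmanifolds of dimension at most $5$, by a case analysis of model solvmanifolds, and conjectured it in general. Tertooy \cite[Corollary~6.7]{ter26} proved their conjecture, for infra-solvmanifolds as well. He identifies $N(f^k)$ with a tamed Reidemeister number, using the product formula for \NR-solvmanifolds \cite{km95} and the averaging formula of \cite{dv20}. He then studies averages of determinants to show that the zeta functions of these numbers are rational on all virtually polycyclic groups.

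The purpose of this paper is to give a short and direct proof of the result on Nielsen zeta functions, in the following form.

\begin{theorem}\label{main}
The Nielsen zeta function of a self-map $f$ of a compact solvmanifold $S$, of any dimension, is rational. More precisely, $f$ has a lift $\hat f$ to a (possibly trivial) double cover of $S$ such that, for suitable $\sigma,\eps\in\{\pm1\}$,
$$N_f(z)=\left(\frac{L_{\hat f}(\eps z)}{L_f(\eps z)}\right)^{\sigma}.$$
\end{theorem}

The proof never counts the essential classes. It therefore needs no formula for Nielsen numbers, no passage to model solvmanifolds or \NR-covers, and no earlier case of the theorem. We only determine what the index of a class must be if that class is essential. Let $K$ be the group of covering transformations of the universal cover of $S$, let $\tilde f$ be a lift of $f$ to this cover, and let $\varphi$ be the endomorphism of $K$ it induces.

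\begin{prop}\label{indices}
There are $\sigma,\eps\in\{\pm1\}$ and a homomorphism $\chi:K\to\{\pm1\}$ with $\chi\circ\varphi=\chi$ such that, for all $k\geq1$ and $\gamma\in K$, the fixed point class of $f^k$ determined by the lift $\gamma\tilde f^k$ has index $0$ or $\sigma\eps^k\chi(\gamma)$.
\end{prop}

The Lefschetz--Hopf theorem, applied on $S$ and on the double cover defined by $\chi$, then does the counting for us.

The closest model for this argument is \cite{dd15}. The character $\chi$, the double cover and the formula in Theorem~\ref{main} all appear there for infra-nilmanifolds. So does the device, which goes back to \cite{ddm07}, of comparing the eigenvalues of two matrices through a common power. Those arguments use the finiteness of the holonomy group, whereas the corresponding linear group of a solvmanifold is usually infinite. Lemma~\ref{moduli} overcomes this. It exploits the fact that a map with an essential class has no eigenvalue $1$ on the base of the Mostow fibration, as Keppelmann and McCord did in the \NR{} case \cite[Theorem~4.1]{km95}. We have not compared this lemma with the treatment of determinant averages in \cite[Section~5]{ter26}, and the two may have ideas in common.

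Section~\ref{prelim} lists the classical facts that we use. We write each index as the sign of a determinant in Section~\ref{secindex}, and we find this sign in Section~\ref{secsign}. Proposition~\ref{indices} and Theorem~\ref{main} follow in Section~\ref{secproof}. Section~\ref{secinfra}, which is not needed for Theorem~\ref{main}, adapts the proof to infra-solvmanifolds.

\section{Fixed point classes and solvmanifolds}\label{prelim}

\subsection{Fixed point classes}
Let $X$ be a closed connected smooth manifold with universal cover $p:\tilde X\to X$, and let $g:X\to X$ be a map. A lift $\tilde g$ of $g$ \emph{induces} the endomorphism $\psi$ of the covering group defined by $\tilde g\gamma=\psi(\gamma)\tilde g$. It also determines the (possibly empty) fixed point class $p(\Fix\tilde g)$, whose index we denote by $\ind(\tilde g)$. Neither $\psi$ nor $\ind(\tilde g)$ changes when $g$ is deformed by a homotopy and $\tilde g$ by the lifted homotopy.

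The fixed point index is local, additive, homotopy invariant and multiplicative for product maps. A linear map $F$ without eigenvalue $1$ has index $\sgn\det(I-F)$ at the origin. Finally, every self-map of $X$ is homotopic to one with finitely many fixed points. For all of this, see \cite[Chapter~I]{jia83}.

\subsection{Solvmanifolds and linearisations}\label{lin}
By a \emph{solvmanifold} $S$ we mean a compact homogeneous space of a connected, simply connected solvable Lie group. Let $K$ be its fundamental group, acting on the universal cover $\tilde S$. Put $K_0=K$, and let $K_1$ consist of the elements with a positive power in $[K,K]$. The group $K_1$ is finitely generated, torsion free and nilpotent \cite{mos54,wan56}. For $i\geq2$, let $K_i$ consist of the elements of $K_1$ with a positive power in the $i$-th term of the lower central series of $K_1$. This gives a series
$$K=K_0\supseteq K_1\supseteq\dots\supseteq K_{c+1}=1$$
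of fully invariant subgroups. Its factors are free abelian of finite rank, and $K_1$ acts trivially on them by conjugation.

The series is realised by fibre bundles. Let $M=S$ if $i=0$, and let $M$ be any nilmanifold with fundamental group $K_i$ if $1\leq i\leq c$. Then there is a fibre bundle
\begin{equation}\label{bundle}
M'\longrightarrow M\overset{q}{\longrightarrow}\R^n/\Z^n
\end{equation}
whose fibre is a nilmanifold and whose sequence of fundamental groups is $1\to K_{i+1}\to K_i\to K_i/K_{i+1}\to1$. For $i=0$ this is the minimal Mostow fibration \cite{mos54,mcc91,km95}, and for $i\geq1$ it is due to Mal'cev \cite{mal51}.

Consider the real vector space
$$V=\bigoplus_{i=0}^c\,(K_i/K_{i+1})\otimes\R.$$
An endomorphism $\psi$ of $K$ induces endomorphisms $F_i$ of the factors $K_i/K_{i+1}$. As in \cite{km95}, we call the linear map $F_0\oplus\dots\oplus F_c$ of $V$ the \emph{linearisation} of $\psi$, or of a lift inducing $\psi$. Linearisation respects composition.

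Identify $K/K_1$ with $\Z^m$, and write $\bar\gamma$ for the image of $\gamma\in K$. The linearisation of conjugation by $\gamma$ depends only on $\bar\gamma$. Denoting it by $A(\bar\gamma)$, we obtain a homomorphism $A:\Z^m\to\GL(V)$.

Now let $f:S\to S$ have a lift $\tilde f$ inducing $\varphi$. Let $D$ be the linearisation of $\varphi$, and let $\Phi$ be its block on $K/K_1=\Z^m$. From $\varphi(\gamma x\gamma^{-1})=\varphi(\gamma)\varphi(x)\varphi(\gamma)^{-1}$ we get
\begin{equation}\label{rel}
DA(v)=A(\Phi v)D\qquad\text{for all }v\in\Z^m.
\end{equation}
The lift $\gamma\tilde f^k$ of $f^k$ has linearisation $A(\bar\gamma)D^k$, whose block on $K/K_1$ is $\Phi^k$.

\section{The index is the sign of a determinant}\label{secindex}

The next lemma is the usual fibre argument behind Anosov's theorem; compare \cite{ano85,fh86,mcc91}. We include the proof because we need it for one class at a time. We put $\sgn0=0$.

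\begin{lemma}\label{index}
If a lift $\tilde g$ of a self-map of $S$ has linearisation $T$, then
$$\ind(\tilde g)=\sgn\det(I-T).$$
\end{lemma}

\begin{proof}
Let $\psi$ be the induced endomorphism of $K$, and write $T=F_0\oplus\dots\oplus F_c$. We prove the following by downward induction on $i$: if $M$ is as in \eqref{bundle} and a map $g:M\to M$ has a lift $\tilde g$ inducing $\psi|_{K_i}$, then
$$\ind(\tilde g)=\prod_{j\geq i}\sgn\det(I-F_j).$$
The induction starts at $i=c+1$, where $M$ is a point, and the lemma is the case $i=0$.

Let $i\leq c$, and lift $q$ to $\tilde q:\tilde M\to\R^n$. For any $b\in\R^n$, the two maps $\tilde q\tilde g$ and $F_i\tilde q+b$ are translated by the same integer vector when we precompose them with an element of $K_i$. So the straight-line homotopy between them descends to a homotopy of maps $M\to\R^n/\Z^n$. By the homotopy lifting property of $q$, we may thus assume that
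$$\tilde q\tilde g=F_i\tilde q+b.$$

If $\det(I-F_i)=0$, choose $b$ outside the image of $I-F_i$. Then $\tilde g$ has no fixed points, and $\ind(\tilde g)=0$.

Otherwise choose $b=0$. All fixed points of $\tilde g$ then lie in $\tilde q^{-1}(0)$, which is the universal cover of $M'=q^{-1}(0)$, with covering group $K_{i+1}$. The restriction $\tilde g'$ of $\tilde g$ to $\tilde q^{-1}(0)$ is a lift of $g|_{M'}$. It induces $\psi|_{K_{i+1}}$ and determines the same set of fixed points as $\tilde g$. In a local trivialisation around $M'$ we have $g(y,x)=(F_iy,g_y(x))$. The homotopy $(F_iy,g_{ty}(x))$, $0\leq t\leq1$, joins the product $F_i\times g_0$ to $g$, and its fixed point set does not depend on $t$. Hence
$$\ind(\tilde g)=\sgn\det(I-F_i)\cdot\ind(\tilde g'),$$
and the induction hypothesis applies to $\tilde g'$.
\end{proof}

\section{The sign of the determinant}\label{secsign}

This section is pure linear algebra. Let $V$ be any finite-dimensional real vector space. Suppose that a homomorphism $A:\Z^m\to\GL(V)$, a linear map $D:V\to V$ and a matrix $\Phi\in M_m(\Z)$ satisfy \eqref{rel}.

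\begin{prop}\label{sign}
There are $\sigma,\eps\in\{\pm1\}$ and a homomorphism $\chi:\Z^m\to\{\pm1\}$ with $\chi\circ\Phi=\chi$ such that
$$\sigma\eps^k\chi(v)\det(I-A(v)D^k)\geq0$$
for all $v\in\Z^m$ and all $k\geq1$ with $\det(I-\Phi^k)\neq0$.
\end{prop}

Call a subspace of $V$ \emph{invariant} if it is mapped into itself by $D$ and by every $A(v)$. Call $V$ \emph{irreducible} if it is nonzero and its only invariant subspaces are $0$ and $V$. The proposition rests on the following lemma.

\begin{lemma}\label{moduli}
Suppose that $V$ is irreducible and $D$ is invertible.
\begin{enumerate}
\item There is $r\geq1$ with $A\circ\Phi^r=A$. In particular, $D^r$ commutes with every $A(v)$.
\item All complex eigenvalues of $D$ have the same modulus $\mu$.
\item If $\det(I-\Phi^k)\neq0$, all complex eigenvalues of $A(v)D^k$ have modulus $\mu^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue as in Clifford's theorem. For a homomorphism $\lambda:\Z^m\to\C^*$, put
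$$V_\lambda=\{x\in V\otimes\C\mid A(v)x=\lambda(v)x\text{ for all }v\in\Z^m\}.$$
The set $\Lambda$ of all $\lambda$ with $V_\lambda\neq0$ is finite, and it is nonempty because the $A(v)$ commute. By \eqref{rel}, $D^{-1}V_\lambda\subseteq V_{\lambda\circ\Phi}$. So $\bigoplus_{\lambda\in\Lambda}V_\lambda$ is preserved by $D^{-1}$, hence by $D$. It is also preserved by the $A(v)$ and by complex conjugation, so it equals $V\otimes\C$ by irreducibility. As $D^{-1}$ is bijective, $\lambda\mapsto\lambda\circ\Phi$ maps $\Lambda$ onto itself. Let $r$ be the order of this permutation. Then $A(\Phi^rv)$ and $A(v)$ agree on every $V_\lambda$, so they are equal.

(2) The generalised eigenspaces of $D^r$ for the eigenvalues of a given modulus add up to the complexification of a subspace of $V$. This subspace is invariant by (1), so it is $0$ or $V$.

(3) Put $T=A(v)D^k$. By \eqref{rel},
$$T^r=A(u)D^{kr},\qquad\text{where }u=(I+\Phi^k+\dots+\Phi^{k(r-1)})v.$$
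Let $d=\lvert\det(I-\Phi^k)\rvert\geq1$. Then $dv=(I-\Phi^k)w$ for some $w\in\Z^m$, and so $du=w-\Phi^{kr}w$. Now (1) gives $A(du)=I$ and
$$T^{rd}=A(du)D^{krd}=D^{krd}.$$
The claim follows from (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sign}]
We use induction on $\dim V$, the case $V=0$ being trivial. If $U$ is a nonzero proper invariant subspace, then the determinant on $V$ is the product of the determinants on $U$ and on $V/U$, and we multiply the triples $(\sigma,\eps,\chi)$ found for these two spaces. So assume that $V$ is irreducible. By \eqref{rel}, $\ker D$ is invariant, hence $D$ is zero or invertible. If $D=0$, the triple $(1,1,1)$ works.

Suppose that $D$ is invertible, and take $\mu$ from Lemma~\ref{moduli}. Let $T=A(v)D^k$ with $\det(I-\Phi^k)\neq0$. Note that $\det(I-P)\geq0$ for every real matrix $P$ whose eigenvalues have modulus at most $1$: a real eigenvalue $\alpha$ contributes the factor $1-\alpha\geq0$, and a pair of conjugate eigenvalues contributes $|1-\alpha|^2$.

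\smallskip\noindent\textit{Case 1: $\mu\leq1$.} Then $\det(I-T)\geq0$, so the triple $(1,1,1)$ works again.

\smallskip\noindent\textit{Case 2: $\mu>1$.} Then $\det(I-T^{-1})\geq0$, and
$$\det(I-T)=(-1)^{\dim V}(\det D)^k\det A(v)\,\det(I-T^{-1}).$$
Take $\sigma=(-1)^{\dim V}$, $\eps=\sgn\det D$ and $\chi(v)=\sgn\det A(v)$. We have $\chi\circ\Phi=\chi$ because $A(\Phi v)=DA(v)D^{-1}$.
\end{proof}

\begin{remark}
The condition on $k$ cannot be dropped. Take $m=1$, $\Phi=1$, $D=2I$ and $A(1)=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then $\det(I-A(v)D)$ is $1$ for $v=0$ and $-9$ for $v=2$, while $\chi(0)=\chi(2)$ for every $\chi$.
\end{remark}

\section{Nielsen zeta functions on solvmanifolds are rational}\label{secproof}

We return to the notation of Section~\ref{lin}.

\begin{proof}[Proof of Proposition~\ref{indices}]
Take $\sigma$, $\eps$ and $\chi$ from Proposition~\ref{sign}, and regard $\chi$ as a homomorphism on $K$; then $\chi\circ\varphi=\chi$. By Lemma~\ref{index},
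$$\ind(\gamma\tilde f^k)=\sgn\det(I-A(\bar\gamma)D^k).$$
If this determinant is nonzero, so is its factor $\det(I-\Phi^k)$. Its sign is then $\sigma\eps^k\chi(\gamma)$ by Proposition~\ref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ act on $\tilde S\times\{\pm1\}$ by $\gamma(x,s)=(\gamma x,\chi(\gamma)s)$. The quotient $\hat S$ is a double cover of $S$. Since $\chi\circ\varphi=\chi$, the formula $\hat f[x,s]=[\tilde f(x),s]$ defines a lift of $f$ to $\hat S$.

Fix $k\geq1$. Deform $f^k$ into a map $g$ with finitely many fixed points, and let the lifted homotopies carry $\tilde f^k$ and $\hat f^k$ to $\tilde g$ and $\hat g$. Choose one lift $\gamma_j\tilde g$ for each nonempty fixed point class of $g$. If $\gamma_j\tilde g(x)=x$, then
$$\hat g[x,s]=[\gamma_j^{-1}x,s]=[x,\chi(\gamma_j)s].$$
So above each point of the $j$-th class lie exactly $1+\chi(\gamma_j)$ fixed points of $\hat g$, each with the same index as the point below. The Lefschetz--Hopf theorem gives
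$$L(\hat f^k)-L(f^k)=L(\hat g)-L(g)=\sum_j\chi(\gamma_j)\ind(\gamma_j\tilde f^k).$$
By Proposition~\ref{indices}, every essential class contributes $\sigma\eps^k$ to this sum, and the other classes contribute $0$. Therefore
$$N(f^k)=\sigma\eps^k\bigl(L(\hat f^k)-L(f^k)\bigr)\qquad\text{for all }k\geq1.$$
Multiplying by $z^k/k$, summing over $k$ and exponentiating, we obtain the stated formula. As Lefschetz zeta functions are rational, so is $N_f(z)$.
\end{proof}

\begin{example}
Let $S$ be the Klein bottle, with $K=\Z\rtimes\Z$, and let $f$ induce $\varphi(x,v)=(2x,3v)$. Then $\det(I-A(v)D^k)=(1-3^k)(1-(-1)^v2^k)$ has sign $(-1)^v$. So $\sigma=\eps=1$, $\chi(x,v)=(-1)^v$, and $\hat S$ is the torus. We find
$$N(f^k)=(1-3^k)(1-2^k)-(1-3^k)=6^k-2^k\quad\text{and}\quad N_f(z)=\frac{1-2z}{1-6z}.$$
\end{example}

\section{What about infra-solvmanifolds?}\label{secinfra}

Every infra-solvmanifold is finitely covered by a solvmanifold, so the next statement recovers \cite[Corollary~6.7]{ter26} in full. (It says nothing about the groups with torsion that are also treated in \cite{ter26}.) The main change in the proof is that the role of $D^r$ in Lemma~\ref{moduli} passes to another central element.

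\begin{theorem}
Theorem~\ref{main} remains true for self-maps $f$ of any closed smooth manifold $M$ that is finitely covered by a solvmanifold.
\end{theorem}

\begin{proof}
Let $\Pi$ be the fundamental group of $M$, and let $e$ be the degree of the given cover. The intersection $K$ of all subgroups of index at most $e$ is fully invariant and of finite index in $\Pi$. The manifold $S=\tilde M/K$ finitely covers a solvmanifold, so it is a solvmanifold itself. Let a lift $\tilde f$ of $f$ induce $\varphi:\Pi\to\Pi$, and form $V$ and $D$ from $K$ and $\varphi|_K$ as before. For $\gamma\in\Pi$, let $\rho(\gamma)$ be the linearisation of conjugation by $\gamma$ on $K$. Then $D\rho(\gamma)=\rho(\varphi(\gamma))D$, and $\gamma\tilde f^k$ has linearisation $\rho(\gamma)D^k$.

\smallskip\noindent\textit{Step 1: Lemma~\ref{index} holds on $M$} (compare \cite{kll05}). Let $\tilde g$ be a lift of $g:M\to M$, inducing $\psi$. We may assume that $\Fix g$ is finite. The map $\tilde g$ is also a lift of a self-map of $S$, and it determines the classes $\Fix\tilde g/\Fix\psi$ in $M$ and $\Fix\tilde g/(K\cap\Fix\psi)$ in $S$. So the index in $S$ is the index in $M$ multiplied by the positive integer $[\Fix\psi:K\cap\Fix\psi]$. Since the index in $S$ is $0$ or $\pm1$, the two indices are equal.

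\smallskip\noindent\textit{Step 2: the analogue of Lemma~\ref{moduli}.} Let $W$ be an irreducible subquotient of $V$ under $\rho(\Pi)$ and $D$, and suppose that $D$ is invertible on $W$. In this step all linear maps act on $W$. We claim that there is $\mu>0$ such that all eigenvalues of $T=\rho(\gamma)D^k$ have modulus $\mu^k$ whenever $\ind(\gamma\tilde f^k)\neq0$.

Put $G=\rho(\Pi)$ and $B=\rho(K)$. Then $B$ is finitely generated, abelian, normal and of finite index in $G$. As $G$ permutes the common eigenspaces of $B$, the proof of Lemma~\ref{moduli}(1) still gives $r\geq1$ such that $D^r$ centralises $B$. Hence the inclusion $DBD^{-1}\subseteq B$ is an equality. So is $DGD^{-1}\subseteq G$, since $B$ has the same finite index in both groups. Thus $\Gamma=G\langle D\rangle$ is a group in which $G$ is normal and the abelian subgroup $B\langle D^r\rangle$ has finite index.

The normal core of this subgroup contains $D^s$ for some $s\geq1$. The conjugates of $D^s$ in $\Gamma$ are therefore finite in number and commute with each other. They all lie in $GD^s$. Their product $Z$ is central in $\Gamma$ and lies in $GD^t$ for some $t\geq1$. As in Lemma~\ref{moduli}(2), all eigenvalues of $Z$ have the same modulus, which we write as $\mu^t$.

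Now suppose that $\ind(\gamma\tilde f^k)\neq0$. By Step~1, the endomorphism $\Psi$ that $\gamma\tilde f^k$ induces on $K/K_1$ satisfies $\det(I-\Psi)\neq0$. On the quotient $B$ of $K/K_1$, the map $I-\Psi$ induces $b\mapsto bTb^{-1}T^{-1}$. This endomorphism of $B$ has finite cokernel, hence finite kernel. So the centraliser of $T$ in $B$ is finite, and then so is its centraliser in $G$. The latter contains $T^tZ^{-k}$. Hence $T^{td}=Z^{kd}$ for some $d\geq1$, which proves the claim.

\smallskip\noindent\textit{Step 3: conclusion.} Repeat the proof of Proposition~\ref{sign} with $\rho(\gamma)$ in place of $A(v)$ and Step~2 in place of Lemma~\ref{moduli}. It yields signs $\sigma$, $\eps$ and a homomorphism $\chi:\Pi\to\{\pm1\}$ with $\chi\circ\varphi=\chi$ such that
$$\sigma\eps^k\chi(\gamma)\det(I-\rho(\gamma)D^k)\geq0$$
on $V$ whenever $\ind(\gamma\tilde f^k)\neq0$. By Step~1, Proposition~\ref{indices} holds for $M$. The proof of Theorem~\ref{main} used nothing else about solvmanifolds.
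\end{proof}

\end{document}
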